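# Exact logarithmic terms in the internal energy and specific heat of the critical two-dimensional Ising model with free boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical internal energy and specific heat of the Ising model with free boundaries are expanded analytically, for rectangles on the square lattice and for a class of convex polygons on the triangular lattice. The edge and corner logarithms are fixed by the area, perimeter and angles of one enlarged polygon. This proves all the values conjectured by Wu, Zheng, Izmailian and Guo (arXiv:1308.2040), one of them after a sign correction, and identifies three constants that they could only fit. The first higher-order logarithms, $\ln N/N^2$ in the total energy and $\ln N/N$ in the heat capacity, are shown to come from corners of angle $2\pi/3$. Their amplitudes are obtained as convergent integrals. They are strictly positive for the rhombus, trapezoid and hexagon, and zero for the triangle and the rectangles.

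## I. INTRODUCTION

Exact solutions supply the form of the finite-size expansions used to analyze critical systems. For the two-dimensional Ising model they have long been available on the torus [1] and the infinite strip [2]. A polygon with free edges is harder. Conformal field theory predicts the logarithm that its corners add to the free energy [3], but the corner terms of the internal energy and specific heat depend on the lattice and lie beyond that prediction.

These terms were measured with the bond-propagation algorithm [4]. Wu, Zheng, Izmailian and Guo (WZIG) [5] fitted them to high precision for square-lattice rectangles and five shapes of triangular lattice. They conjectured exact values for most edge and corner coefficients and left three unidentified. They also found logarithms of higher order for some shapes only, and raised the question of their origin. Other boundary conditions were studied numerically in [6].

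Baxter [7] and Hucht [8] have since reduced the square-lattice rectangle to determinants. These give the off-critical corner free energy conjectured in [9] and the finite-size scaling limit. The published corner free energies of the triangular lattice are conjectures based on series [9,10]. The scaling limit of the local energy density is known rigorously [11]. Scaling limits do not settle the present questions: in a system of size $N$, the corner term of the heat capacity has relative order $N^{-2}$, and the next logarithm has relative order $N^{-3}$.

The closest idea is due to Stéphan and Dubail [12]. They argued from field theory that the extrapolation length, viewed as a boundary perturbation, produces a term $\ln N/N$ in the free energy at a corner of angle $2\pi$. The mechanism found below is the analogue for a boundary term of third order.

In this paper we compare the Kac–Ward matrix with a continuum Dirac operator, with relative error $O(N^{-3})$. This determines every logarithm in $U$ and $C$ up to and including the first higher-order one. To our knowledge, neither the corner coefficients nor the higher-order amplitudes have been derived before.

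Section II states the general result and derives the trace formula behind it. Section III treats the square lattice. Section IV treats the triangular lattice and evaluates the higher-order amplitudes. Section V is a summary.

## II. TRACE FORMULA FOR THE INTERNAL ENERGY AND SPECIFIC HEAT

### A. Definitions and general result

Let $Z=\sum_\sigma\exp(\beta\sum_{\langle ij\rangle}\sigma_i\sigma_j)$. As in [5], $U=\partial_\beta\ln Z$ and $C=\beta^2\partial_\beta^2\ln Z$, both taken at $\beta_c$. The lattice has unit bonds and coordination number $d=4$ or $6$. Put
$$\theta_0=\frac\pi d,\qquad r=\frac1{2\cos\theta_0},\qquad v=\tanh\beta_c=\tan\frac{\theta_0}2 .$$
Then $\sinh2\beta_c=\tan\theta_0$ and $\cosh2\beta_c=2r$.

The system consists of the $S$ sites and $S_b$ bonds in a convex polygon $P$ whose vertices are sites. On the square lattice, $P$ is a rectangle with sides along bonds. On the triangular lattice, each side is parallel or perpendicular to a bond direction, and all angles satisfy $\gamma_j\le2\pi/3$. The side directions are fixed. The side lengths $L_j$ are increasing affine functions of $N$, so $P/N$ tends to a polygon $P_0$.

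Define $\Omega$ by moving each side of $P$ outwards by
$$\delta=\begin{cases}(1+r)/2&\text{square lattice},\\ r&\text{triangular lattice, parallel side},\\ r/2&\text{triangular lattice, perpendicular side}.\end{cases}\tag{1}$$
Let $\mathcal A$ and $\mathcal L$ be the area and perimeter of $\Omega$.

For a corner of $P_0$ of angle $2\pi/3$, map the upper half-plane onto $P_0$ by a Schwarz–Christoffel map $\zeta(Y)$ that sends $\infty$ to this corner. Normalize it by
$$\Big|\frac{d\zeta}{dY}\Big|=\frac23\,m(Y),\qquad m(Y)=\prod_k|Y-Y_k|^{-\alpha_k},\qquad\alpha_k=1-\frac{\gamma_k}\pi .$$
Here $k$ runs over the other corners, so $\sum\alpha_k=5/3$. With $m_k(Y)=|Y-Y_k|^{-5/3}$, define the half-plane integrals
$$\mathcal K_1=\int\operatorname{Im}Y\Big[\sum_k\tfrac{3\alpha_k}5m_k(Y)-m(Y)\Big]d^2Y,\tag{2}$$
$$\mathcal K_2=\iint\frac{[\operatorname{Re}(Y-Y')]^2\operatorname{Im}Y\operatorname{Im}Y'}{|Y-Y'|^2\,|Y-\bar Y'|^2}\Big[\sum_k\tfrac{3\alpha_k}5m_k(Y)m_k(Y')-m(Y)m(Y')\Big]d^2Y\,d^2Y'.\tag{3}$$

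**Theorem.** There are constants $U_k,C_k$ such that
$$U=-\frac{\mathcal L\,\ln N}{\pi\sinh2\beta_c}+\sum_{k=-1}^2U_kN^k+\kappa_U\frac{\ln N}{N^2}+O(N^{-2}),\tag{4}$$
$$C=\frac{8\beta_c^2}{\pi\sinh^22\beta_c}\Big[\mathcal A+\frac r4\mathcal L+\frac{r^2}4\sum_j\cot\frac{\gamma_j}2\Big]\ln N+\sum_{k=0}^2C_kN^k+\kappa_C\frac{\ln N}N+O(N^{-1}).\tag{5}$$
The last amplitudes are sums over the corners of angle $2\pi/3$:
$$\kappa_U=\frac7{192\pi^2}\sum\pm\mathcal K_1,\qquad\kappa_C=\frac{7\beta_c^2}{6\sqrt3\,\pi^3}\sum\pm\mathcal K_2 .\tag{6}$$
The sign is $+$ if the two sides at the corner are parallel to bonds and $-$ if they are perpendicular. Both $\mathcal K_1$ and $\mathcal K_2$ are finite and strictly positive.

The proof occupies this section and Sec. IV C. All estimates are uniform over polygons with the given side directions and with sides comparable to $N$. The symbol $\lesssim$ omits a constant, and $\|\cdot\|$ is the $\ell^2$ or $L^2$ norm.

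### B. Kac–Ward matrix and Dirac operator

Let $e_\theta$ be the unit vector in direction $\theta$. For $\theta\in2\theta_0\mathbb Z$, let $(x,\theta)$ denote the directed bond from $x-e_\theta$ to $x$. On functions with $g(x,\theta+2\pi)=-g(x,\theta)$ define
$$(\mathsf Kg)(x,\theta)=v\sum_{|\theta'-\theta|<\pi}g(x,\theta'),\qquad(\mathsf Sg)(x,\theta)=g(x-e_\theta,\theta),\qquad T=1_P\mathsf{SK}1_P .$$
The Kac–Ward formula [13,14] reads
$$Z=2^S(\cosh\beta)^{S_b}\det(1-v^{-1}\tanh\beta\;T)^{1/2}.$$
With $\Sigma_k=\operatorname{Tr}T(1-T)^{-k}=\sum_{n\ge1}n^{k-1}\operatorname{Tr}T^n$ for $k=1,2$ (Abel sums), it gives
$$U=vS_b-\frac{\Sigma_1}{\sinh2\beta_c},\qquad\frac C{\beta_c^2}=(1-v^2)S_b+\frac{2(2r\Sigma_1-\Sigma_2)}{\sinh^22\beta_c}.\tag{7}$$

The symmetric matrix $\mathsf K$ multiplies $e^{\pm i(j+1/2)\theta}$ by $(-1)^jv\cot[(j+\tfrac12)\theta_0]$. It therefore equals $1$ on the range of the projection $\Pi$ onto $e^{\pm i\theta/2}$, and has norm less than $1$ on the complement. In particular $\|T\|\le1$, as observed by Lis [15].

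The bilinear form
$$\omega(g,g')=r\sin\theta_0\sum_{x,\theta}g(x,\theta)\,g'(x-e_\theta,\theta+\pi)$$
is antisymmetric. So is $\omega(g,Tg')$, which is proportional to $\sum_x\sum_{\theta<\theta'<\theta+2\pi}g(x,\theta)g'(x,\theta')$; compare [14]. Thus $T$ is $\omega$-symmetric, and $\omega(g,F(T)g)=0$ for every function $F$.

For a spinor $\psi=(\psi^1,\psi^2)$ on $\Omega$, write
$$\psi_\theta=\psi^1\cos\tfrac\theta2+\psi^2\sin\tfrac\theta2=\psi^+e^{i\theta/2}+\psi^-e^{-i\theta/2}.$$
Let $\mathcal D=\sigma_3\partial_1+\sigma_1\partial_2$ act on $H^1(\Omega)$, with $\psi_{\nu+\pi}=0$ on each side of outward normal $e_\nu$. Up to a constant change of basis, $\sigma_2\mathcal D$ is the Dirac operator with infinite-mass boundary conditions. That operator is self-adjoint on this domain in a convex polygon [16].

We have $\operatorname{Re}\langle\psi,\mathcal D\psi\rangle=\frac12\oint|\psi|^2$. A zero mode would have $\psi^+$ holomorphic, $\psi^-$ antiholomorphic and zero boundary values, so there is none. Hence $N^{-1}\|\psi\|+\|\nabla\psi\|\lesssim\|\mathcal D\psi\|$, and $e^{-s\mathcal D}$ is a contraction semigroup with unit propagation speed. By von Neumann's inequality, $\|F(\mathcal D)\|\le\sup_{\operatorname{Re}z\ge0}|F(z)|$. The operator $\mathcal D$ is symmetric for
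$$\omega_c(\phi,\psi)=\int_\Omega(\phi^1\psi^2-\phi^2\psi^1).$$

Fix a large integer $q$. Let $\mathcal H^q$ be the domain of $\mathcal D^q$ with norm $N^{-1}\|(1+N\mathcal D)^q\psi\|$, and let $\mathcal H^{-q}$ be its dual under $N^{-2}\omega_c$. The inclusion $\mathcal H^{q+3}\subset\mathcal H^q$ has bounded trace norm.

On the lattice put $\|g\|_+^2=\|(1-\Pi)g\|^2+\|\nabla g\|^2$, where $g$ is extended by zero and $\nabla$ denotes lattice differences. Let $\|\cdot\|_-$ be the dual norm. Hardy's inequality gives $\|g\|_-\lesssim\|\operatorname{dist}(x,\partial\Omega)\,g\|$.

Let $J_0\psi(x,\theta)$ be the average of $\psi_\theta$ over the Voronoi cell of $x$, after a Sobolev extension of $\psi$. Let $J_0'g$ be the cellwise constant spinor with components $\Pi g$.

**Lemma 1.** The inverse $G=(1-T)^{-1}$ exists, and
$$\|Gg\|_+\lesssim\|g\|_-,\qquad\|Gg\|\lesssim\min\big(N\|g\|,\ \sqrt N\|g\|_-,\ \sqrt{\ln N}\,\|g\|_{\ell^1}\big),\tag{8}$$
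$$\|G-2J_0\mathcal D^{-1}J_0'\|\lesssim\sqrt N.\tag{9}$$

*Proof.* Split $g$ and $\mathsf S^{-1}g$ by $\Pi$. The spectrum of $\mathsf K$ gives
$$\operatorname{Re}\langle g,(1-T)g\rangle\gtrsim\|g-\mathsf S^{-1}g\|^2+\|(1-\Pi)g\|^2\gtrsim\|g\|_+^2 .\tag{10}$$
The last step holds because $\psi_\theta$ and $\psi_{\theta+\pi}$ determine a spinor. This proves existence and the first bound.

Let $\psi=2\mathcal D^{-1}J_0'g$, so that $\|\nabla\psi\|\lesssim\|g\|$, and let $\hat g=(1-T)J_0\psi-g$. In the interior, $(1-T)J_0\psi$ is the average of $e_\theta\cdot\nabla\psi_\theta$ over a cell swept along the bond. The averaging kernels form a partition of unity, and $\Pi(e_\theta\cdot\nabla\psi_\theta)=\frac12(\mathcal D\psi)_\theta$. So when $\hat g$ is paired with a test function $g'$, the leading terms cancel and the rest is $\lesssim\|g\|\,\|g'\|_+$.

At a boundary site the missing bonds lie symmetrically about the normal, and they enter only through the sum of their amplitudes (Sec. II C). This sum is a multiple of a cell average of $\psi_{\nu+\pi}$, so it is bounded by the local norm of $\nabla\psi$. Near a corner the two boundary conditions bound all of $\psi$ in this way. Hence $\|\hat g\|_-\lesssim\|g\|$.

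Now $Gg=J_0\psi-G\hat g$. The Poincaré and two-dimensional Sobolev inequalities give $\|Gg\|\lesssim N\|g\|$ and $\sup|Gg|\lesssim\sqrt{\ln N}\|g\|$. The first of these and (10) give $\|Gg\|_+\lesssim\sqrt N\|g\|$. Transposing with $\omega$ completes (8), and then $\|G\hat g\|\lesssim\sqrt N\|g\|$ is (9). ∎

### C. Transfer of spinors to the lattice

Choose a smooth probability density with compact support in $(0,1)$, symmetric about $1/2$ and of variance $r/4$. Its Laplace transform $f$ satisfies
$$\ln f(z)=-\frac z2+\frac{rz^2}8+O(z^4).$$
Put $T_c=f(\mathcal D)$. We construct a map $J$ that nearly intertwines $T_c$ and $T$. Its form is suggested by the discrete exponentials of [17].

Write $D$ for $e_\theta\cdot\nabla$ and $z$ for $\mathcal D$. Define $p_0=1$, $p_1=D-z/2$ and $p_{j+1}=Dp_j-z^2p_{j-1}/4$. With $\partial=(\partial_1-i\partial_2)/2$, induction gives
$$(p_j\psi)_\theta=e^{i(j+1/2)\theta}\partial^j\psi^++e^{-i(j+1/2)\theta}\bar\partial^j\psi^- .$$
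Let $c(z)=1-rz/4+(1+3r^2)z^2/48$ and
$$p_{\rm in}=c(z)+\sum_{j=1}^4\Big(-\frac r2\Big)^j\frac{\sin[(j+\frac12)\theta_0]}{\sin(\theta_0/2)}\,p_j,\qquad p_{\rm out}=c(z)+\sum_{j=1}^4\Big(\frac r2\Big)^j\frac{\cos[(j+\frac12)\theta_0]}{\cos(\theta_0/2)}\,p_j .$$
Then $\mathsf K$ maps $(p_{\rm in}\psi)_\theta$ exactly to $(p_{\rm out}\psi)_\theta$. Let $O_n$ denote terms of degree at least $n$ in $(D,z)$. We have
$$p_2=p_1^2+\tfrac12zp_1-\tfrac14z^2,\qquad p_3=p_1^3+zp_1^2-\tfrac14z^2p_1-\tfrac18z^3,$$
$$p_{\rm out}-p_{\rm in}=p_1-\tfrac r2p_2+\tfrac{1-2r^2}4p_3+O_4,\qquad\tfrac12(p_{\rm out}+p_{\rm in})=c(z)-\tfrac r2p_1+\tfrac{1-r^2}4p_2+O_3 .$$
Expanding the logarithm gives
$$\ln\frac{p_{\rm out}}{p_{\rm in}}=D+\ln f(z)+\frac{1-3r^2}{12}D(D^2-z^2)+O_4.\tag{11}$$
At $z=0$ the ratio is $(4+2D+r^2D^2)/(4-2D+r^2D^2)+O_5$, whose logarithm is odd in $D$. So every term of degree four in (11) contains $z$. The cubic term vanishes on the triangular lattice.

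Set
$$J\psi(x,\theta)=\big(p_{\rm in}(1+Q_x)\psi\big)_\theta(x),\qquad Q_x=\xi\cdot\nabla\mathcal D+\tfrac1{24}\big(\lambda_1\partial_1\partial_2^2+\lambda_2\partial_2\partial_1^2\big),$$
with the coefficients of $Q_x$ frozen at $x$. They are chosen as follows.

- The vector field $\xi$ is smooth on the scale $N$. It is constant near each corner and satisfies $\xi\cdot e_\nu=r^2/8$ near each side.
- The functions $\lambda_i(x_i)$ occur only on the square lattice. They are smooth on the scale $N$, vanish at both ends of the range of $x_i$ in $P$, and have slope $1$ near both ends.

Here and below "near" means within a small fixed multiple of $N$.

Consider the defect $\mathcal E=TJ-JT_c$ on the unit ball of $\mathcal H^q$. Replacing $f$ by its cubic Taylor polynomial changes it by $O(N^{-4})$. By (11) and Taylor's theorem, its leading part in the interior is
$$\mathcal E_V\psi=-(e_\theta\cdot\nabla\xi)\cdot\nabla(\mathcal D\psi)_\theta+\tfrac1{24}\big[\cos\theta\,(1-\lambda_1')\partial_1\partial_2^2+\sin\theta\,(1-\lambda_2')\partial_2\partial_1^2\big]\psi_\theta,\tag{12}$$
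with the bracket present only on the square lattice. This is $O(N^{-3})$ and vanishes near the corners. All other interior terms have order at least four. In counting orders, each derivative counts $+1$ and each factor $\lambda_i$ counts $-1$.

At a boundary site $x$ there are $l$ missing bonds, symmetric about $e_\nu$. On the square lattice $l=1$. On a parallel side $l=2$. On a perpendicular side $l=3$ for the outer sites and $l=1$ for the sites lying $1/2$ deeper.

The restriction $1_P$ adds $-vB(x)$ on every bond leaving $x$ in a direction $\theta'\in(\nu,\nu+2\pi)$. Here $B(x)$ is the sum of $J\psi(x,\theta+\pi)$ over the missing directions $\theta$. With $\vartheta=l\theta_0$ and now $D=e_\nu\cdot\nabla$, summing the harmonics gives
$$B(x)=\frac{\sin(\vartheta/2)}{\sin(\theta_0/2)}\big(p_{\rm bd}(1+Q_x)\psi\big)_{\nu+\pi}(x),\qquad p_{\rm bd}=c(z)+\sum_{j=1}^4\Big(\frac r2\Big)^j\frac{\sin[(j+\frac12)\vartheta]}{\sin(\vartheta/2)}\,p_j(D,-z).$$
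Put $\delta_x=\frac r2(1+2\cos\vartheta)$. By (1), the point $x+\delta_xe_\nu$ lies on $\partial\Omega$ in every case. We have
$$p_{\rm bd}=c(z)+\delta_x\Big(D+\frac z2\Big)+\Big(\delta_x^2-\frac{r\delta_x}2-\frac{r^2}4\Big)\Big(D^2+\frac{zD}2-\frac{z^2}4\Big)+O_3 .$$
At $z=0$, $p_{\rm bd}=(1+rD/2)/(1-rD\cos\vartheta+r^2D^2/4)+O_5$. Therefore
$$e^{-\delta_xD}p_{\rm bd}=(\text{even in }D)-\frac{r^2}8zD+\eta D^3+\text{const}\cdot z^2D+O_4,\qquad\eta=\frac{r^3}{24}(1+2\cos3\vartheta).\tag{13}$$
On the triangular lattice $\eta=-r^3/24$ for parallel sides, and $\eta=r^3/24$ for both kinds of site on perpendicular sides.

On $\partial\Omega$, the component $(\mathcal D^k\psi)_{\nu+\pi}$ and its tangential derivatives vanish. Since $D^2=z^2-\partial_\ell^2$, with $\ell$ the counterclockwise arclength, all terms even in $D$ drop out. The normal part of $\xi$ cancels the term $zD$. The $\lambda_i$ terms either vanish at $x$ or are tangential, and then they contribute only at order four. So the boundary defect has order three.

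For solutions of $\mathcal D\psi=0$, its leading term is $\eta(D^3\psi)_{\nu+\pi}=-\eta\,\partial_\ell^3\psi_\nu$. The sum of $\phi_\theta$ over the bonds arriving at $x$ is $\phi_\nu\cos(\vartheta/2)/\sin(\theta_0/2)$. The numbers $2r\sin\vartheta$, summed over the boundary sites in one period of a side, equal the length of that period. Hence this term contributes
$$\frac\eta2\int\phi_\nu\,\partial_\ell^3\psi_\nu\,d\ell\tag{14}$$
to $\omega(J\phi,\mathcal E\psi)$.

We record two cruder facts. Define $J^\sharp$ by $\omega_c(\phi,J^\sharp g)=\omega(J\phi,g)$. For any fixed $p\ge3q$ let
$$X(w)=w[1+N(1-w)]^{-p},\qquad W=X(T_c),\qquad\Delta=X(T)-JWJ^\sharp .$$
Then $W:\mathcal H^{-q}\to\mathcal H^q$ has bounded trace norm, and
$$\Gamma\equiv J^\sharp J=1+O(N^{-1})\ \text{ from }\mathcal H^q\text{ to }\mathcal H^{-q},\qquad\|\Delta\|\lesssim N^{-1/2}.\tag{15}$$
The first statement is a Riemann-sum estimate. For the second, note that $J_0'J_0=1$ on $H^1$ up to a relative error $O(N^{-1/2})$. Then (9) and the resolvent identity give
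$$[1+N(1-T)]^{-p}=J_0(1+N\mathcal D/2)^{-p}J_0'+O(N^{-1/2}).$$
The factor $T$, and the replacement of $\mathcal D/2$ by $1-T_c$, cost $O(N^{-1})$. Finally, $J$ and $J^\sharp$ differ from $J_0$ and $J_0'$ by a relative error $O(N^{-1/2})$.

### D. Contribution of the corners

In a wedge of angle $\gamma$, the homogeneous solutions of $\mathcal D\psi=0$ have degrees $(k+\frac12)\pi/\gamma-\frac12$, $k\in\mathbb Z$, and each is simple [16]. The lowest degree allowed in $H^1$ is $\mu=\pi/2\gamma-\frac12\ge\frac14$.

Let $\rho$ be the distance to the nearest corner. Kondrat'ev's expansion theorem for elliptic problems in wedges [18] gives, near each corner and for $\psi$ in the unit ball of $\mathcal H^q$,
$$\psi=a(\psi)h_0+a(\mathcal D\psi)h_1+b(\psi)h_2+\tilde\psi,\qquad|\nabla^k\tilde\psi|\lesssim N^{-2}\rho^{2-k}.\tag{16}$$
The bound holds for all $k$ that we need if $q$ is large enough. The $h_i$ are homogeneous, satisfy the boundary conditions, and obey $\mathcal Dh_0=\mathcal Dh_2=0$ and $\mathcal Dh_1=h_0$. Their degrees are $\mu$, $\mu+1$ and $7/4$, and a term of degree $\mu'$ has coefficient $O(N^{-\mu'})$. Terms of degree at least $2$ are included in $\tilde\psi$.

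The term $h_2$ occurs only for $\gamma=2\pi/3$. There we normalize
$$(h_0)_\nu=|\ell|^{1/4},\qquad(h_2)_\nu=\operatorname{sgn}(\ell)\,|\ell|^{7/4},$$
with $\ell=0$ at the corner and $\nu$ increasing by $\pi/3$ across it. Define $a^\sharp,b^\sharp\in\mathcal H^{-q}$ by $a(\phi)=\omega_c(\phi,a^\sharp)$ and $b(\phi)=\omega_c(\phi,b^\sharp)$.

Let $R(w)=(w-T)^{-1}$, $R_c(w)=(w-T_c)^{-1}$ and $\langle w\rangle=1+N|1-w|$. Contour integrals will run over the circle $|w|=1+1/2N$ together with a reversed circle about $1$ whose radius is a small multiple of $1/N$. Both resolvents are $O(N)$ there, by (8) and $\|\mathcal D^{-1}\|\lesssim N$. From $RJ=JR_c+R\mathcal ER_c$ we get the exact identity
$$\omega(J\phi,RJ\psi)=\omega_c(\phi,\Gamma R_c\psi)+V_w(R_c\phi,R_c\psi),\tag{17}$$
where
$$V_w(\phi,\psi)=\omega(J\phi,\mathcal E\psi)+\omega(\mathcal E\phi,R\,\mathcal E\psi).$$

**Lemma 2.** There is a fixed exponent $n_0$ such that, on the unit ball of $\mathcal H^q$,
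$$V_w(\phi,\psi)=\omega_c(\phi,V\psi)+O(\langle w\rangle^{n_0}N^{-2}),\qquad V=V_0+V_1+V_2 .$$
Each of the three forms is $O(N^{-1})$ and independent of $w$. They are as follows.

- $V_0$ is a combination of products $a(\mathcal D^i\phi)\,a(\mathcal D^j\psi)$, with both factors at the same corner.
- $V_1=-\frac12[\mathcal D,\xi\cdot\nabla]\mathcal D+V_{\rm sq}$. The operator $V_{\rm sq}$ occurs only on the square lattice and is a sum of the functions $1-\lambda_i'$ times constant-coefficient operators of order three.
- $\omega_c(\phi,V_2\psi)=-\frac{21}{64}\ln N\sum\eta\,[a(\phi)b(\psi)-b(\phi)a(\psi)]$, summed over the corners of angle $2\pi/3$.

*Proof.* By (16) and Sec. II C,
$$\mathcal E\psi=\sum_{\rm corners}\big[a(\psi)g_0+a(\mathcal D\psi)g_1+b(\psi)g_2\big]+\mathcal E_V\psi+\tilde g .$$
Here $g_i$ is the defect of $h_i$, restricted to the neighbourhood of its corner. If $h_i$ has degree $\mu'$, then $|g_i|\lesssim\rho^{\mu'-3}$ at the boundary and $|g_i|\lesssim\rho^{\mu'-4}$ inside. The remainder $\tilde g$ obeys the same bounds with $\mu'=2$, multiplied by $N^{-2}$. It follows that
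$$\|g_i\|_{\ell^1}+\|g_i\|_-\lesssim1,\qquad\|b(\psi)g_2\|_-+\|\tilde g\|_-\lesssim N^{-7/4},\qquad\|\mathcal E_V\psi\|\lesssim N^{-2}.\tag{18}$$

*First term of $V_w$.* The part $\mathcal E_V$ gives $V_1$, up to a Riemann-sum error $O(N^{-2})$. Pairing terms of degrees $\mu'$ and $\mu''$ in the other parts gives at most
$$N^{-\mu'-\mu''}\sum_{1\le\rho\le N}\rho^{\mu'+\mu''-3}.$$
This is $O(N^{-2})$ when $\mu'+\mu''>2$. The remaining pairs are $(h_0,h_0)$, $(h_0,h_1)$ and $(h_0,h_2)$, in either order.

The first two belong to $V_0$. They are $O(N^{-1})$, except possibly $(h_0,h_0)$ when $\mu=1/4$. For that case let $g=Jh_0$ on the infinite wedge, let $A$ be the antisymmetric matrix of $\omega(\cdot,(T-1)\cdot)$, and let $\chi$ be a smooth cutoff at radius $L$. Then
$$\sum_{e,e'}\chi_e\,g_eA_{ee'}g_{e'}=\frac12\sum_{e,e'}(\chi_e-\chi_{e'})\,g_eA_{ee'}g_{e'} .$$
The left side converges as $L\to\infty$. The right side is a smooth sum supported away from the corner, so by Euler–Maclaurin it equals $c'L^{3/2}+c''L^{1/2}+O(L^{-1/2})$. The limit is therefore zero. Only the tail $O(N^{-3/2})$ is left, and the pair contributes $O(N^{-2})$.

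For $(h_0,h_2)$ the interior defect has order five, because $\mathcal Dh_0=\mathcal Dh_2=0$. Its sum converges. The boundary term (14) diverges logarithmically, since
$$(h_0)_\nu\,\partial_\ell^3(h_2)_\nu=-(h_2)_\nu\,\partial_\ell^3(h_0)_\nu=-\frac{21}{64|\ell|}.$$
The two sides of the corner together give $V_2$.

*Second term of $V_w$.* The identity $R=G+(1-w)G^2+(1-w)^2GRG$ gives
$$\omega(g,Rg')=\omega(g,Gg')+O\big(\langle w\rangle^2N^{-1}\|Gg\|\,\|Gg'\|\big).$$
By (8) and (18), every pair containing $g_2$, $\tilde g$ or $\mathcal E_V$ contributes $O(\langle w\rangle^2N^{-2})$, and so does $(g_1,g_1)$. At a single corner, $(g_0,g_0)$ vanishes by antisymmetry. The pair $(g_0,g_1)$ there gives a term of $V_0$ of size $O(N^{-3/2})$, with error $O(\langle w\rangle^2N^{-5/2}\ln N)$.

It remains to bound $\omega(g_i,Rg_j)$ for $i,j\le1$ at different corners. Take $p=3q$ in $X$. For $\psi$ in the unit ball and fixed $k\ge0$,
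$$|\omega(X(T)^kJ\psi,g_i)|\lesssim N^{-1/4}.$$
For $k=0$ this follows from $|J\psi|\lesssim(\rho/N)^{1/4}$. For $k\ge1$, integrate $RJ=JR_c+R\mathcal ER_c$ against $X^k$ and use $|\omega(R\mathcal E\psi,g_i)|\lesssim\langle w\rangle^2N^{-1/4}$, which follows from the bounds just used. The identity
$$X(T)^{20}=\Delta^{20}+\sum_{k=0}^{19}\Delta^{19-k}JWJ^\sharp X(T)^k$$
and (15) then give $\|X(T)^{20}g_i\|\lesssim N^{-5/4}$.

The two supports are a distance of order $N$ apart. Low powers of $T$ can therefore be removed from $R$ by a smooth step function $\chi(n/N)$. This replaces $R$ by $R\,\pi_w(T)$, where
$$\pi_w(y)=\sum_n\Big[\chi\Big(\frac nN\Big)-\chi\Big(\frac{n-1}N\Big)\Big](y/w)^n .$$
Summation by parts shows that $\pi_w=X^{40}\Psi_w$ with $\|\Psi_w(T)\|\lesssim\langle w\rangle^{n_0}$. Hence $|\omega(g_i,Rg_j)|\lesssim\langle w\rangle^{n_0}N^{-3/2}$. The two coefficients supply a further factor $O(N^{-1/2})$. ∎

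### E. Comparison of traces

Define the following distributions on $s>0$:
$$\Theta(s)=\operatorname{Tr}e^{-s\mathcal D},\qquad\Xi(s)=2s\operatorname{Tr}V_{\rm sq}e^{-s\mathcal D},\qquad\Lambda(s)=b(e^{-s\mathcal D}a^\sharp).$$
Polynomial tails at large $s$ are interpreted through $\int_0^\infty s^ke^{-s\mathcal D}ds=k!\,\mathcal D^{-k-1}$. A dot denotes the derivative when all sides of $\Omega$ move outwards at speed $r^2/8$. Put
$$t(s)=\Theta+\frac{rs}4\Theta''+\frac{r^2s^2}{32}\Theta''''+s\Big(\frac{\dot\Theta}s\Big)'+\Xi-\frac{21}{16}\ln N\sum\eta\,s\Lambda,\tag{19}$$
where the sum is over the corners of angle $2\pi/3$.

**Lemma 3.** Let $\chi$ be smooth, zero near the origin, and a polynomial of degree at most one near infinity. Then
$$\frac1N\sum_{n\ge1}\chi\Big(\frac nN\Big)\operatorname{Tr}T^n=\frac2N\int\chi\Big(\frac{2s}N\Big)t(s)\,ds+O(N^{-3}).$$

*Proof.* The left side is $\operatorname{Tr}\Phi(T)$, with $\Phi(w)=N^{-1}\sum\chi(n/N)w^n$. By summation by parts, $\Phi$ decays on the contour faster than any power of $\langle w\rangle$. Take $p>\max(3q,n_0+2)$ and write $\Phi=\Psi X^{20}$, where $\Psi$ decays in the same way.

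Let $\mathsf M(F)=J^\sharp F(T)J$. Expanding $\Delta^{20}$ and using cyclicity of the trace gives
$$\operatorname{Tr}\Psi(T)\Delta^{20}=\operatorname{Tr}\Phi(T)+\mathcal P[\mathsf M].\tag{20}$$
Here $\mathcal P$ is a fixed signed sum of traces $\operatorname{Tr}[W\mathsf M(F_1)\cdots W\mathsf M(F_k)]$, with each $F_i$ of the form $X^j$ or $\Psi X^j$. The left side of (20) is $O(N^{-8})$, by (15) and because the dimension is $O(N^2)$.

Equation (17) and Lemma 2 give
$$\mathsf M(F)=\Gamma F(T_c)+dF[V]+O(N^{-3}),\qquad dF[V]=\oint F(w)\,R_cVR_c\,\frac{dw}{2\pi i}=O(N^{-2}).$$
If only the first term is kept, the algebra leading to (20) gives
$$\mathcal P=\operatorname{Tr}\Psi(T_c)(W-W\Gamma)^{20}-\operatorname{Tr}\Phi(T_c)=-\operatorname{Tr}\Phi(T_c)+O(N^{-20}).$$
In the term linear in $dF[V]$ we may set $\Gamma=1$, at a cost $O(N^{-3})$. That term is then $-\operatorname{Tr}V\Phi'(T_c)$. To see this for $V$ of finite rank, apply (20) to $T_c+\epsilon V$ with $J=1$; its left side is $O(\epsilon^{20})$. The general case follows by weak continuity in $V$. Thus
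$$\operatorname{Tr}\Phi(T)=\operatorname{Tr}\Phi(T_c)+\operatorname{Tr}V\Phi'(T_c)+O(N^{-3}).$$

In the first trace, use Poisson summation and, with $s=n/2$,
$$f(z)^n=e^{-sz}\big(1+rsz^2/4+r^2s^2z^4/32+\dots\big).$$
Von Neumann's inequality bounds the remainder by $O(N^{-3})$. This gives the first three terms of (19).

In the second trace the leading order suffices, so $V$ adds $2s\operatorname{Tr}Ve^{-s\mathcal D}$ to $t$. The part $V_0$ contributes exactly zero, because $a(F(\mathcal D)a^\sharp)=0$ by antisymmetry. The part $V_2$ gives the last term of (19).

Finally, pulling $\mathcal D$ back along the flow of $\xi$ keeps its domain fixed and gives $\dot{\mathcal D}=-[\mathcal D,\xi\cdot\nabla]$. Since $\dot\Theta=-s\operatorname{Tr}\dot{\mathcal D}e^{-s\mathcal D}$, the part $V_1$ contributes $s(\dot\Theta/s)'+\Xi$. ∎

### F. Summation over scales

Let $s$ be smaller than a small multiple of $N$. Finite propagation speed splits $\Theta$ into bulk, edge and corner parts, and scale invariance makes each a pure power of $s$.

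The bulk density is $\int2\cos(|k|s)\,d^2k/(2\pi)^2=-1/\pi s^2$. For an edge, fix the tangential momentum $k$ and let $\varkappa^2=y^2+k^2$. The reflected part of the kernel of $(\mathcal D+y)^{-1}$ has diagonal trace $(1-y/\varkappa)e^{-2\varkappa x}$ at depth $x$. Its integral over $x$ is the Laplace transform of $\frac12[\mathrm J_0(ks)-\cos ks]$, with $\mathrm J_0$ the Bessel function. Integrating over $dk/2\pi$ gives $1/2\pi s$. Therefore
$$\Theta(s)=-\frac{\mathcal A}{\pi s^2}+\frac{\mathcal L}{2\pi s}+c_\Omega,\tag{21}$$
where $c_\Omega$ depends only on the angles.

In the same range, $\Lambda$ is a constant times $s^{-4}$. The support of $1-\lambda_i'$ avoids the corners, and $\int(1-\lambda_i')\,dx_i$ is a side length of $P$. So $\Xi$ contains only a bulk term in $s^{-4}$ and an edge term in $s^{-3}$. Also $\dot{\mathcal L}=\frac{r^2}4\sum\cot(\gamma_j/2)$. The coefficients of $s^{-1}$ and $s^{-2}$ in $t(s)$ are thus
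$$\frac{\mathcal L}{2\pi}\qquad\text{and}\qquad-\frac1\pi\Big[\mathcal A-\frac r4\mathcal L+\frac{r^2}4\sum_j\cot\frac{\gamma_j}2\Big].\tag{22}$$

Let $\mathcal V$ be the finite-dimensional space spanned by the area of $P$, the lengths $L_j$ and the constant $1$, regarded as functions of $P$. For $n$ smaller than a small multiple of $N$, $\operatorname{Tr}T^n$ belongs to $\mathcal V$, because a closed walk of length $n$ meets at most two adjacent sides. The short-time form of $t(s)$ belongs to $\mathcal V$ as well, apart from its factor $\ln N$.

Split $\Sigma_k=\sum n^{k-1}\operatorname{Tr}T^n$ by a smooth partition into blocks $n\sim N'=2^j$, followed by one last block starting at a small multiple of $N$. Lemma 3 evaluates the last block with error $O(N^{k-3})$.

For a dyadic block, subtract the corresponding integral of the short-time form of $t$, with $\ln N'$ in place of $\ln N$. The difference is an element $E_{N'}$ of $\mathcal V$. Choose finitely many polygons whose values determine the elements of $\mathcal V$, dilate them by a fixed large multiple of $N'$, and apply Lemma 3 to them. This shows that the coefficient of degree $i$ in $E_{N'}$ is $O(N'^{\,k-3-i})$.

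Hence $\sum E_{N'}$ converges in $\mathcal V$, and its tail beyond the scale $N$, evaluated at $P$, is $O(N^{k-3})$. The terms containing $\Lambda$ are proportional to $N'^{\,k-3}\ln N'$. They also sum to a constant, and in their tail $\ln N'$ may be replaced by $\ln N$ with the same error. We obtain
$$\Sigma_k=q_k(P)+2^k\,\mathrm{f.p.}\!\int_0^\infty s^{k-1}t(s)\,ds+O(N^{k-3}),\qquad q_k\in\mathcal V,\tag{23}$$
where f.p. is Hadamard's finite part at $s=0$.

Each term of (19), without the explicit $\ln N$, is homogeneous under a joint dilation of $s$ and $\Omega$. Its finite part in (23) is therefore an integer power of $N$ times a function of the shape $\Omega/N$, plus $\ln N$ times the coefficient of $1/s$ in the integrand.

These functions of the shape are smooth. Indeed, the sides can be moved by diffeomorphisms that are translations near the corners. The pulled-back operators share a domain, and their resolvents depend smoothly on the displacement.

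Expand about $P_0$ and insert (22) and (23) into (7). This gives (4) and (5), with
$$\kappa_U=\frac{21}{8\sinh2\beta_c}\sum\eta\ \mathrm{f.p.}\!\!\int s\Lambda\,ds,\qquad\kappa_C=\frac{21\beta_c^2}{2\sinh^22\beta_c}\sum\eta\ \mathrm{f.p.}\!\!\int s^2\Lambda\,ds,\tag{24}$$
where $\Lambda$ is now computed in $P_0$. These integrals are evaluated in Sec. IV C.

## III. CRITICAL INTERNAL ENERGY AND SPECIFIC HEAT ON THE SQUARE LATTICE

Take $M\times N$ spins with $M/N$ fixed. Then $\Omega$ has sides $M+1/\sqrt2$ and $N+1/\sqrt2$.

### A. Internal energy density

By (4), the logarithmic part of $U$ is $-\frac2\pi(M+N+\sqrt2)\ln N$. WZIG write the logarithms in $u=U/S$ as
$$u_{\rm surf}\frac{M\ln N+N\ln M}S+u_{\rm corn}\frac{\ln S}S .$$
For every aspect ratio, therefore,
$$u_{\rm surf}=-\frac2\pi,\qquad u_{\rm corn}=-\frac{\sqrt2}\pi .$$
There is no logarithm at order $S^{-3/2}$ or $S^{-2}$.

### B. Specific heat density

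Let $A_0^{\rm squ}=8\beta_c^2/\pi$. By (5), the logarithmic part of $C$ is
$$A_0^{\rm squ}\Big[MN+\frac{3\sqrt2}4(M+N)+\frac32\Big]\ln N .$$
In the same convention,
$$c_{\rm surf}=\frac{3\sqrt2}4A_0^{\rm squ},\qquad c_{\rm corn}=\frac34A_0^{\rm squ},$$
and there is no logarithm at order $S^{-3/2}$. These are the four square-lattice conjectures of [5].

## IV. CRITICAL INTERNAL ENERGY AND SPECIFIC HEAT ON THE TRIANGULAR LATTICE

We use the five shapes of [5], with their linear size $N$, their nominal perimeter $p(N)$, and $N$ odd for the rectangle. Let $A_0^{\rm tri}=3\sqrt3(\ln3)^2/4\pi$. Equations (4) and (5) give the logarithmic parts
$$U:\ -\frac{\sqrt3}\pi\mathcal L\ln N,\qquad C:\ A_0^{\rm tri}(S+\mathcal B)\ln N,$$
with $\mathcal L$ and $\mathcal B$ as in Table I.

**Table I.** Exact logarithmic coefficients on the triangular lattice.

| shape | $p(N)$ | $\mathcal L-p(N)$ | $\mathcal B$ |
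|---|---|---|---|
| triangle | $3N$ | $3$ | $p(N)/3+3/2$ |
| rhombus | $4N$ | $4/3$ | $p(N)/3+7/9$ |
| trapezoid | $5N-1$ | $4/3$ | $p(N)/3+7/9$ |
| hexagon | $6N$ | $-2$ | $p(N)/3-2/3$ |
| rectangle | $(2+\sqrt3)N$ | $\sqrt3-2$ | $(\frac16+\frac{\sqrt3}2)N+\frac{\sqrt3}2-\frac76$ |

The corner coefficients below multiply $\ln N/S$, as in the text and tables of [5].

### A. Internal energy density

Table I proves the conjectured values
$$u^\parallel_{\rm surf}=u^\perp_{\rm surf}=-\frac{\sqrt3}\pi,\qquad u^{(\pi/3)}_{\rm corn}=-\frac{\sqrt3}\pi,\qquad u^{(2\pi/3)}_{\rm corn}=\frac1{\sqrt3\,\pi}.$$
It also identifies the right-angle term:
$$u^{(\pi/2)}_{\rm corn}=\frac{2\sqrt3-3}{4\pi}=0.0369320\ldots$$

### B. Specific heat density

Likewise,
$$c^\parallel_{\rm surf}=\frac{A_0^{\rm tri}}3,\qquad c^{(\pi/3)}_{\rm corn}=\frac{A_0^{\rm tri}}2,\qquad c^{(2\pi/3)}_{\rm corn}=-\frac{A_0^{\rm tri}}9 .$$
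The last conjecture is printed in [5] without the minus sign, although the fitted value there is negative. The two remaining constants are
$$c^\perp_{\rm surf}=\frac{3-\sqrt3}6A_0^{\rm tri}=0.1054657\ldots,\qquad c^{(\pi/2)}_{\rm corn}=\frac{3\sqrt3-7}{24}A_0^{\rm tri}=-0.0375102\ldots$$
The three new values agree with the fits in [5].

### C. Higher-order logarithms

We first check (2) and (3). Translate $Y$ so that $\sum\alpha_kY_k=0$. The terms of first order in $Y_k/Y$ then cancel in both brackets. The kernel in (3) is bounded, and it is $O(|Y|/|Y'|)$ for $|Y'|\gg|Y|$. Both integrals therefore converge absolutely. Since $m=\prod_km_k^{3\alpha_k/5}$, the weighted arithmetic–geometric mean inequality makes both brackets positive almost everywhere. So $\mathcal K_1,\mathcal K_2>0$.

Represent a real spinor by a function $\mathcal F$ on the half-plane, through
$$\psi_\theta=\operatorname{Re}\big[e^{i(\theta+\pi/2)/2}(dY/d\zeta)^{1/2}\mathcal F\big].$$
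The boundary condition becomes $\operatorname{Im}\mathcal F=0$. The Cauchy formula and reflection give
$$\omega_c(\mathcal F,\mathcal G)=\frac23\int m\operatorname{Im}(\mathcal F\bar{\mathcal G})\,d^2Y,$$
$$(\mathcal D^{-1}\mathcal F)(Y)=-\frac i{3\pi}\int m(Y')\Big[\frac{\overline{\mathcal F(Y')}}{Y-Y'}-\frac{\mathcal F(Y')}{Y-\bar Y'}\Big]d^2Y'.\tag{25}$$

For a source supported away from the corner, the expansion of (25) at infinity is $-\pi^{-1}\sum_{j\ge0}Y^{-j-1}\omega_c(\mathcal F,Y^j)$. Up to a common sign and terms of higher degree, $Y^{-1}$ represents $-\sqrt{3/2}\,h_0$ and $Y^{-2}$ represents $\sqrt{3/2}\,h_2$. Hence, away from the corner and up to a common sign,
$$\mathcal D^{-1}a^\sharp=\frac{\sqrt{3/2}}\pi,\qquad\mathcal D^{-1}b^\sharp=-\frac{\sqrt{3/2}}\pi\,Y.\tag{26}$$

Let $a_\epsilon,b_\epsilon$ be smooth averages of $e^{-s\mathcal D}a^\sharp$ and $e^{-s\mathcal D}b^\sharp$ over $0<s<\epsilon$. They are supported within distance $\epsilon$ of the corner, and they satisfy (26) outside that region. They are also the same for $P_0$ and for its dilate $2P_0$ about that corner.

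The functions $\Lambda$ of these two polygons agree for small $s$. By scaling, for $k=1,2$,
$$(1-2^{k-3})\ \mathrm{f.p.}\!\!\int s^k\Lambda\,ds=k!\lim_{\epsilon\to0}\Big[\omega_c(\mathcal D^{-k}a_\epsilon,\mathcal D^{-1}b_\epsilon)\Big]^{P_0}_{2P_0},\tag{27}$$
where the bracket denotes the value for $P_0$ minus the value for $2P_0$.

In the region $|Y|\gtrsim\epsilon^{-3/2}$, the weights and sources of the two polygons agree up to a relative error $O(\epsilon^3)$. That region drops out of the limit. In the rest of the half-plane we insert (25) and (26):

- For $k=1$ the pairing is $\pi^{-2}\int m\operatorname{Im}Y$.
- For $k=2$, after symmetrizing in $Y$ and $Y'$, it is $4/(3\pi^3)$ times the integral of $m(Y)m(Y')$ against the kernel in (3).

Cut off at a large radius, the integrals of the $m_k$ terms in (2) and (3) are the same for both polygons up to $o(1)$. This follows from translation invariance and $\sum\alpha_kY_k=0$. These terms may therefore be subtracted in (27). Since $\mathcal K_k$ scales by $2^{k-3}$ under the dilation,
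$$\mathrm{f.p.}\!\!\int s\Lambda\,ds=-\frac{\mathcal K_1}{\pi^2},\qquad\mathrm{f.p.}\!\!\int s^2\Lambda\,ds=-\frac{8\mathcal K_2}{3\pi^3}.$$
With $\eta=\mp1/(72\sqrt3)$ and $\sinh2\beta_c=1/\sqrt3$, Eq. (24) becomes (6). This completes the proof of the Theorem. ∎

WZIG denote the coefficients of $\ln N/S^{k/2}$ in the two densities by $u_{lk}$ and $c_{lk}$. If $S\simeq s_0N^2$, the Theorem gives
$$u_{l3}=0,\qquad u_{l4}=s_0\kappa_U,\qquad c_{l3}=\sqrt{s_0}\,\kappa_C .$$
For a convex polygon with sides along bonds, $u_{l4}$ and $c_{l3}$ are strictly positive unless the polygon is a triangle. They vanish for the triangle and the rectangle. This is the pattern found in [5].

The following check is not part of the proof. Mapping the regular hexagon to a disc turns (6) into
$$u_{l4}=-\frac{7\,B(\frac16,\frac23)^2}{288\pi}\ \mathrm{f.p.}\sum_{n\ge0}\frac{y_n^2}{(n+1)(n+2)},\qquad\sum_ny_nx^n=(1-x)^{-2}(1-x^6)^{-1/6},$$
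where $B$ is Euler's beta function. Summing 24 terms by hand and adding the asymptotic tail gives about $-0.2806$ for the finite part. So $u_{l4}\approx0.0968$, against the fitted value $0.09678630(1)$ of [5].

## V. SUMMARY AND DISCUSSION

We have derived the critical expansions of $U$ and $C$ for free polygons through the first higher-order logarithm. There are two main results.

I. All edge and corner logarithms follow from Eqs. (4) and (5). They prove the conjectures of [5], identify its three remaining constants, and extend to every convex polygon of the triangular lattice with sides along bonds. The corner term of $U$ is entirely an effect of the shift (1). The corner term of $C$ contains in addition $\cot(\gamma/2)$, which comes from the term $zD$ in (13), that is, from the temperature dependence of the shift.

II. The first higher-order logarithms are a resonance. The lattice boundary condition differs from the continuum one at third order. The two lowest corner modes have degrees adding up to $2\pi/\gamma-1$, so the boundary integral (14) between them is logarithmic exactly when $\gamma=2\pi/3$. The amplitudes are given by (6). They change sign when the sides are perpendicular to the bonds, a prediction that bond propagation could test.

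We have not treated angles larger than $2\pi/3$, or orders beyond the remainders in (4) and (5). In particular, the absence of logarithms at *all* further orders for the triangle and the rectangles, suggested by the fits of [5], is not proved here.
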